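\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{booktabs}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Walks}{\mathscr{W}}

\begin{document}

\title{Counting Walks Suffices for the Shortest Even Cycle Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Bj\"orklund, Husfeldt, and Kaski
(STOC~2022) that the length of a shortest even cycle in an $n$-vertex directed
graph can be computed in randomized time $\tilde O(n^{3+\omega})$. Their
algorithm, like the faster one of Chen, Cui, Li, Miao, and Wang (arXiv~2026),
enumerates cycle covers with the help of determinants. Ours enumerates closed
walks modulo two, counting each walk once for every pair of equal vertices and
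every pair of equal arcs on it.

The proof rests on one involution, a variant of the tail swap of Fomin
(\emph{Trans.~Amer.~Math.~Soc.}~2001), and quotes only the Schwartz--Zippel
lemma. It uses no permanent, determinant, matrix inverse, interpolation, or
power series. The algorithm is a single loop with three matrix products per
round, and it matches the $\tilde O(n^{1+\omega})$ bound of Chen et al.
\end{abstract}

\maketitle

\section{Introduction}

We give a short proof that the length of a shortest even cycle in a directed
graph can be computed in randomized polynomial time. The proof counts walks and
does little else.

Walks are the usual tool for \emph{odd} cycles.%
\footnote{Graphs are directed and unweighted, and cycles are directed and
simple. Length is the number of arcs, and a walk is even or odd according to
its length.}
A closed walk splits into cycles, and if the walk is odd then so is one of the
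cycles. An \emph{even} closed walk may instead split into odd cycles only, as
when it goes twice around a triangle. But in that case it splits into an even
number of them, and we will use this to make it vanish modulo two.

\begin{Thm}[Length of a shortest even cycle]
\label{thm:main}
There is a randomized algorithm that takes a directed graph on $n$ vertices
and, with probability at least $1-1/n$, returns the length of a shortest even
cycle or correctly reports that there is none. It runs in time
$\tilde O(n^4)$ with schoolbook matrix multiplication, and in time
$\tilde O(n^{1+\omega})$ with matrix multiplication of exponent $\omega$.
\end{Thm}

Since $\omega\geq 2$, either bound implies the main theorem of Bj\"orklund,
Husfeldt, and Kaski~\cite[Theorem~1]{BHK}, which asserts time
$\tilde O(n^{3+\omega})$ and success probability $1-O(n^{-1})$. The second
bound is due to Chen, Cui, Li, Miao, and Wang~\cite{CCLMW}. What we contribute
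is a simpler proof and a simpler algorithm.

\subsection{Overview of techniques}

Erase the cycles of a walk in the order in which they close, and let $\kappa$
be the number of cycles erased. We sum the weights of the walks of length $k$,
each multiplied by its $\kappa$, in characteristic two. There are three steps.
\begin{itemize}
\item[(i)]
If $k$ is even and no even cycle is shorter than $k$, then a closed walk of
length $k$ has odd $\kappa$ exactly when it is a cycle
(Lemma~\ref{lem:diagonal}).
\item[(ii)]
The sum does not change if we replace $\kappa$ by the number of pairs of visits
to a vertex that do not arrive along the same arc (Lemma~\ref{lem:swap}).
\item[(iii)]
Such pairs are counted by products of matrices (Lemma~\ref{lem:recurrence}).
\end{itemize}
It then remains to substitute random weights.

\subsection{Related work}

The proofs of Theorem~1 of~\cite{BHK} are compared in Table~\ref{tab:proofs}.

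\begin{table}[ht]
\small
\begin{tabular}{llll}\toprule
Source & Time & Enumerates & Computes \\\midrule
Bj\"orklund et al.~\cite{BHK} & $\tilde O(n^{3+\omega})$ & cycle covers &
permanents and determinants in characteristic 4\\
Chen et al.~\cite{CCLMW} & $\tilde O(n^{1+\omega})$ & cycle covers &
inverses and determinants over power series\\
This paper & $\tilde O(n^{1+\omega})$ & walks &
matrix products over a field\\\bottomrule
\end{tabular}
\vspace*{1mm}
\caption{Algorithms for the length of a shortest even cycle.}
\label{tab:proofs}
\end{table}

\noindent
{\em Even cycles via cycle covers.}
Robertson, Seymour, and Thomas~\cite{RST} and McCuaig~\cite{McCuaig} used
structure theory to decide in polynomial time whether an even cycle exists.
The first polynomial-time algorithm for the shortest one is that of~\cite{BHK}.
Following Vazirani and Yannakakis~\cite{VY}, it works with the sum $\Phi(A)$ of
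the monomials of the odd permutations, which is half the difference between the
permanent and the determinant of $A$. It evaluates $\Phi$ by extending
Valiant's elimination method~\cite{Valiant} to a ring of characteristic four.

The simplest earlier proof we know is that of Chen et al.~\cite{CCLMW}, who
stay in characteristic two. They expand $\Phi$ in complementary minors by
counting inversions, rewrite the minors by Jacobi's identity, and evaluate the
resulting fourfold sum over truncated power series using a pair of interval
trees. The trees can be omitted if one only wants time $\tilde O(n^{3+\omega})$,
but the cycle covers, both determinant identities, and the computation of
inverses and determinants remain. Pant and Singh~\cite{PS} use a similar
expansion to recognize Pfaffian graphs.

Our recurrence is related to another result of Chen et al. Put $A=I+zW$,
$B=A^{-1}$, and $C_{uv}=A_{uv}^2B_{vu}$. Then the matrices $M_k$ below have the
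generating function $BCB+B^2$, and the product $BCB$ already occurs in their
formula for the gradient of $\Phi$ \cite[\S4]{CCLMW}. They apply that formula,
after $\Phi$ has given the length, to locate the arcs on shortest even cycles.
We do not use the formula. We give the product a direct meaning in terms of
walks and read the length from it, so $\Phi$ is never needed.

\medskip
\noindent
{\em Walks and cancellation.}
Cancelling unwanted walks in characteristic two and then substituting random
weights is a standard method; see Koutis and Williams~\cite{KW} for a survey,
and Bj\"orklund, Husfeldt, and Taslaman~\cite{BHT} for an application to
shortest cycles in undirected graphs. Loop erasure is due to
Lawler~\cite{Lawler}. The involution in Lemma~\ref{lem:swap} is the one
Fomin~\cite[Theorem~6.1]{Fomin} introduced for minors of walk matrices. We cut
at last visits and apply it to two consecutive pieces of one walk, and we prove
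everything we need about it.

\section{Preliminaries}

This section defines the walk enumerator and shows that its diagonal reveals
the shortest even cycles.

\subsection{Walks and weights}

Let $G$ be a directed graph with $n\geq 2$ vertices and no parallel arcs. A
loop lies on no even cycle, so we assume that $G$ has no loops. A \emph{walk}
of \emph{length} $k$ is a word $\pi=v_0v_1\cdots v_k$ in which every
$v_{t-1}v_t$ is an arc. It is a \emph{cycle} if $k\geq 1$, $v_k=v_0$, and
$v_0,\ldots,v_{k-1}$ are distinct. Let $\Walks_k(u,v)$ be the set of walks of
length $k$ from $u$ to $v$.

Give each arc $uv$ an indeterminate $w_{uv}$, and compute with polynomials over
$\Z_2$. The \emph{weight} of $\pi$ is the monomial
$w(\pi)=\prod_{t=1}^k w_{v_{t-1}v_t}$. Let $W$ be the matrix with
$W_{uv}=w_{uv}$ if $uv$ is an arc and $W_{uv}=0$ otherwise. Then $(W^k)_{uv}$
is the total weight of the walks in $\Walks_k(u,v)$.

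\subsection{Loop erasure}

Read a walk $\pi=v_0\cdots v_k$ from left to right with an initially empty
stack. At time $t$, if $v_t$ is not on the stack, push it; otherwise pop all
entries above it. From bottom to top, the stack always holds a simple path from
$v_0$ to the vertex last read. In the second case, therefore, $v_t$ and the
popped entries form a cycle with the arc $v_{t-1}v_t$, and we say that this
cycle is \emph{erased at time} $t$. Let $\kappa(\pi)$ be the number of erased
cycles, and let $[\pi]$ be the final stack. For the empty word, $[\pi]$ is
empty. By the rule for popping,
\begin{equation}
\label{eq:stack}
\text{an entry stays on the stack exactly as long as the walk avoids the
entries below it.}
\end{equation}

\subsection{Even cycles via walk enumeration}

Define the matrix $M_k$ by
\begin{equation}
\label{eq:enumerator}
(M_k)_{uv}=\sum_{\pi\in\Walks_k(u,v)}\kappa(\pi)\,w(\pi)\,.
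\end{equation}

\begin{Lem}[The diagonal detects shortest even cycles]
\label{lem:diagonal}
Let $k\geq 2$ be even, and suppose that $G$ has no even cycle shorter than $k$.
Then $(M_k)_{vv}$ is a nonzero polynomial if and only if $v$ lies on a cycle of
length $k$.
\end{Lem}
\begin{proof}
Let $\pi\in\Walks_k(v,v)$. At time $k$ the stack is popped down to its bottom
entry $v$, so the lengths of the erased cycles add up to $k$. If $\pi$ is a
cycle, then $\kappa(\pi)=1$. Otherwise some cycle is erased before time $k$ as
well. Then all erased cycles are shorter than $k$, hence odd, and $\kappa(\pi)$
is even because $k$ is. Thus $(M_k)_{vv}$ is the total weight of the cycles in
$\Walks_k(v,v)$. These have distinct arc sets, so their monomials do not
cancel.
\end{proof}

\section{Walk enumeration in characteristic two}

This section shows how to compute $M_k$. We first replace $\kappa$ by a
statistic that needs no stack, and then count with matrices.

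\subsection{Reduction to merges}

A \emph{merge} of a walk $\pi=v_0\cdots v_k$ is a pair of times $s<t$ such that
$v_s=v_t$ and either $s=0$ or $v_{s-1}\neq v_{t-1}$. Let $\mu(\pi)$ be the
number of merges of $\pi$.

\begin{Lem}[Merges count erased cycles]
\label{lem:swap}
For all $u$, $v$, and $k$, we have
$(M_k)_{uv}=\sum_{\pi\in\Walks_k(u,v)}\mu(\pi)\,w(\pi)$.
\end{Lem}
\begin{proof}
Record a walk in $\Walks_k(u,v)$ together with one of its merges $(s,t)$ as the
triple of words
\[
(\alpha,\beta,\gamma)=(v_0\cdots v_{s-1},\ v_s\cdots v_{t-1},\ v_t\cdots v_k)\,.
\]
So $\beta$ and $\gamma$ begin with the same vertex, and $\alpha$ and $\beta$ do
not end with the same vertex. The sum in the lemma is the sum of
$w(\alpha\beta\gamma)$ over all such triples. Call a triple \emph{clean} if
$\beta$ avoids $[\alpha]$, and \emph{dirty} otherwise. We show that every walk
$\pi$ has $\kappa(\pi)$ clean triples, and that the dirty triples cancel in
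pairs.

\smallskip
\emph{Clean triples.}
Fix $\pi$ and $t$, and let $s<t$ satisfy $v_s=v_t$. By \eqref{eq:stack},
$\beta$ avoids $[\alpha]$ if and only if $v_s$ is pushed at time $s$ and this
entry is still on the stack when $v_t$ is read. There is one such $s$ if a
cycle is erased at time $t$, and none otherwise. For such an $s$ the pair
$(s,t)$ is a merge, because the last vertex of a nonempty $\alpha$ lies in
$[\alpha]$ and the last vertex of $\beta$ does not.

\smallskip
\emph{Dirty triples.}
Let $z$ be the lowest entry of $[\alpha]$ that occurs in $\beta$. Cut
$\alpha=\alpha_1\alpha_2$ and $\beta=\beta_1\beta_2$ just after their last
occurrences of $z$, and exchange the (possibly empty) tails:
\begin{equation}
\label{eq:swap}
(\alpha_1\alpha_2,\ \beta_1\beta_2,\ \gamma)\ \longmapsto\
(\alpha_1\beta_2,\ \beta_1\alpha_2,\ \gamma)\,.
\end{equation}
In $\alpha\beta\gamma$, each tail is preceded by $z$ and followed by $v_s=v_t$.
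Hence the new word is a walk in $\Walks_k(u,v)$ of the same weight. The first
vertices of $\beta$ and $\gamma$ are unchanged, and the two distinct last
vertices of $\alpha$ and $\beta$ have changed places. So the image is again a
triple recording a merge, and it differs from the original.

It remains to see that \eqref{eq:swap} is an involution on dirty triples. After
$\alpha_1$ is read, $z$ is on top of the stack. This entry survives $\alpha_2$,
since $z$ lies in $[\alpha]$ and is not read again. Thus $[\alpha_1]$ is the
part of $[\alpha]$ from the bottom up to $z$, and by \eqref{eq:stack}
$\alpha_2$ avoids the entries below $z$. So do $\beta_1$ and $\beta_2$, by the
choice of $z$. It follows that $[\alpha_1\beta_2]$ also begins with
$[\alpha_1]$, and that $z$ is its lowest entry occurring in $\beta_1\alpha_2$.
The image is therefore dirty, with the same $z$. Neither tail contains $z$, so
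a second application of \eqref{eq:swap} swaps the same tails back.
\end{proof}

For example, the walk $abcabda$ erases two cycles and has the three merges
$(0,3)$, $(0,6)$, and $(3,6)$. The first two are clean. The third gives the
dirty triple $(abc,abd,a)$, which cancels against $(abd,abc,a)$.

\subsection{Counting merges with matrix products}

For $j\geq 2$, define the matrix $R_j$ by
\begin{equation}
\label{eq:R}
(R_j)_{uv}=\begin{cases}
(W^j)_{uu} & \text{if $u=v$};\\
(W_{uv})^2\,(W^{j-2})_{vu} & \text{if $u\neq v$}.
\end{cases}
\end{equation}
The diagonal of $R_j$ enumerates the walks of length $j$ that begin and end
with the same vertex. The other entries enumerate the walks of length $j$ that
begin and end with the same arc.

\begin{Lem}[Recurrence for the enumerator]
\label{lem:recurrence}
We have $M_1=0$. With $Y_1=0$, for all $k\geq 2$,
\begin{equation}
\label{eq:recurrence}
Y_k=WY_{k-1}+R_k\,,\qquad M_k=M_{k-1}W+Y_k\,,
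\end{equation}
where the first equation defines $Y_k$.
\end{Lem}
\begin{proof}
The number of merges of a walk is the number of pairs of equal vertices on it
minus the number of pairs of equal arcs. Modulo two, $\mu(\pi)$ is therefore
the number of segments of $\pi$ of length $j\geq 2$ that begin and end with the
same vertex or with the same arc. (Shorter segments do not arise, as $G$ has no
loops.) If such a segment is preceded by $a$ arcs and followed by $b$ arcs, it
is counted in $W^aR_jW^b$. So Lemma~\ref{lem:swap} gives
\[
M_k=\sum_{\substack{a+j+b=k\\ a,b\geq 0,\ j\geq 2}}W^aR_jW^b\,.
\]
The terms with $b\geq 1$ add up to $M_{k-1}W$. The terms with $b=0$ add up to
$\sum_{j=2}^{k}W^{k-j}R_j$, which is $Y_k$ by induction on $k$.
\end{proof}

\section{A randomized algorithm for shortest even cycle}

This section turns Lemmas~\ref{lem:diagonal} and~\ref{lem:recurrence} into a
proof of Theorem~\ref{thm:main}.

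\subsection{Polynomial identity testing}

The following is the only result we quote.

\begin{Lem}[Schwartz--Zippel~\cite{Schwartz,Zippel}]
\label{lem:pit}
A nonzero polynomial of total degree at most $k$ over a finite field $\F$
vanishes with probability at most $k/|\F|$ when its variables receive
independent uniformly random values from $\F$.
\end{Lem}

\subsection{The algorithm}

Let $d=2\lceil\log_2 n\rceil$. We represent $\F_{2^d}$ by an irreducible
polynomial of degree $d$ over $\Z_2$. One can be found in time $\tilde O(n^2)$
by crossing out the fewer than $d2^d$ products of two polynomials of smaller
degree. Each field operation then takes time polylogarithmic in $n$.
\begin{itemize}
\item[(A1)]
Replace each $w_{uv}$ in $W$ by an independent uniformly random element of
$\F_{2^d}$. Set $Y_1\leftarrow 0$ and $M_1\leftarrow 0$.
\item[(A2)]
For $k=2,3,\ldots,n$, compute $W^k\leftarrow W^{k-1}W$, then $R_k$ by
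\eqref{eq:R}, then $Y_k$ and $M_k$ by \eqref{eq:recurrence}. If $k$ is even and
$M_k$ has a nonzero diagonal entry, return $k$.\\{}
[Substitution is a ring homomorphism, so by Lemma~\ref{lem:recurrence} this
step evaluates the polynomials \eqref{eq:enumerator} at the point chosen in
(A1).]
\item[(A3)]
Report that $G$ has no even cycle.
\end{itemize}

If $G$ has no even cycle, then by Lemma~\ref{lem:diagonal} every diagonal
tested in (A2) is zero, and the report in (A3) is correct. Otherwise let $\ell$
be the length of a shortest even cycle, and fix a vertex $v$ on such a cycle.
By Lemma~\ref{lem:diagonal}, the algorithm does not stop before round $\ell$,
and $(M_\ell)_{vv}$ is a nonzero polynomial of degree $\ell$. By
Lemma~\ref{lem:pit}, the algorithm returns $\ell$ except with probability at
most $\ell/2^d\leq 1/n$.

There are fewer than $n$ rounds, each with three products of $n\times n$
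matrices and $O(n^2)$ further field operations. The time is thus
$\tilde O(n^4)$ with schoolbook multiplication, and $\tilde O(n^{1+\omega})$ if
a product takes $O(n^\omega)$ field operations. Theorem~\ref{thm:main} follows.

\medskip
\noindent
{\em Remark.} All three products have $W$ as a factor. If $G$ has $m$ arcs, a
round therefore needs only $O(n(n+m))$ field operations. For graphs with $O(n)$
arcs the total time is $\tilde O(n^3)$. This includes graphs of bounded genus,
for which~\cite{BHK} computes the length in time $\tilde O(n^{7/2})$ by nested
dissection.

\end{document}
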